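\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Sol}{Sol}

\title{The threshold for random $(a,k)$-QSAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random quantified Boolean formulas $\forall X\exists Y\varphi(X,Y)$, where $X$ has $m$ variables, $Y$ has $n$ variables, and each clause has $a$ literals from $X$ and $k\ge3$ literals from $Y$. For every $m=m(n)$ we prove that truth has a sharp threshold in the number of clauses per existential variable. Above the threshold the formula is false by a linear margin: some assignment to $X$ forces every assignment to $Y$ to violate a constant fraction of the clauses. Let $r_k$ be the threshold of random $k$-SAT. The critical ratio tends to $2^ar_k$ if and only if $m=o(n)$, and it tends to $r_k$ if $m/n\to\infty$. With any number of quantifier alternations over $X$, the threshold is still sharp when $m=O(n)$, and it still tends to $2^ar_k$ when $m=o(n)$.
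\end{abstract}

\section{Introduction}

The phase transition of random $k$-SAT is now known to occur at a definite ratio of clauses to variables. For $k=2$ this ratio is $1$ \cite{CR,Go}. For $k\ge3$, Friedgut \cite{Fr} proved that the transition is sharp, and Ding, Sly and Sun \cite{DSS} located it for large $k$. Its convergence for every $k$ was recently proved by Carenini \cite{Ca}, with further proofs in \cite{OA1,Pa}. We write $r_k$ for the limit.

Much less is known for quantified Boolean formulas. Random models were introduced by Gent and Walsh \cite{GW} and by Chen and Interian \cite{CI}, and experiments show a transition from truth to falsity. Thresholds have been proved for two special families. Creignou, Daud\'e and Egly \cite{CDE} treated quantified XOR-formulas. Creignou, Daud\'e, Egly and Rossignol \cite{CDER} treated clauses with one universal and two existential literals. They showed that the critical ratio falls from $2$ to $1$ as the number of universal variables crosses the scale $\ln n$. Both works use an explicit description of the obstructions to truth, by linear algebra in one case and by cycles of implications in the other. No such description is available for clauses with three or more existential literals. To our knowledge, only upper and lower bounds on the transition were known in that case.

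This is the case studied here. An \emph{$(a,k)$-QCNF formula} has the form $\forall X\exists Y\varphi(X,Y)$, with $|X|=m$ and $|Y|=n$. Each clause of $\varphi$ has $a$ literals on distinct variables of $X$ and $k$ literals on distinct variables of $Y$. A random formula of \emph{density} $c$ has $\lfloor cn\rfloor$ independent uniform clauses. Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $a\ge1$ and $k\ge3$, and let $m=m(n)\ge a$ be arbitrary. There is a sequence $c_n^*$, with $r_k-o(1)\le c_n^*\le 2^ar_k+o(1)$, such that for every small $\eps>0$:
\begin{itemize}
\item at density $c_n^*-\eps$, the formula is true with probability tending to $1$;
\item at density $c_n^*+\eps$, for large $n$ and with probability at least $1-e^{-\kappa n}$, there is an assignment to $X$ under which every assignment to $Y$ violates at least $\kappa n$ clauses. Here $\kappa>0$ depends only on $a$, $k$ and $\eps$.
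\end{itemize}
Moreover,
\[
c_n^*\to 2^ar_k\quad\text{if and only if}\quad m/n\to0,
\qquad\text{and}\qquad
c_n^*\to r_k\quad\text{if}\quad m/n\to\infty .
\]
\end{theorem}

Thus the critical scale for $m$, which is $\ln n$ in \cite{CDER}, becomes $n$ as soon as $k\ge3$. At this scale we prove sharpness and the linear margin, but we do not prove that $c_n^*$ converges.

We also treat formulas with more alternations. Let the variables of $X$ be quantified in any order and by any quantifiers, with $\exists Y$ still innermost. Fix a nonempty family of $a$-element subsets of $X$. The outer variables of each clause form a uniform member of this family, and their signs are uniform. This includes the model of \cite{CI} with an innermost existential block, in which a clause takes a prescribed number of literals from each block. We call it the \emph{general model}.

\begin{theorem}\label{thm:prefix}
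Fix $a\ge1$ and $k\ge3$, and consider the general model with $m=O(n)$. There is a bounded sequence $c_n^*$ such that, for every small $\eps>0$, the probability of truth tends to $1$ at density $c_n^*-\eps$ and to $0$ at density $c_n^*+\eps$. If $m=o(n)$, then $c_n^*\to2^ar_k$.
\end{theorem}

The value $2^ar_k$ is easy to guess, since each assignment to $X$ leaves a random $k$-CNF formula of density $2^{-a}c$. Below $r_k$, however, such a formula is unsatisfiable with probability at least a negative power of $n$. So a union bound over the $2^m$ assignments stops at $m=O(\ln n)$. For $m=o(n)$ it only shows that every assignment leaves a formula which is satisfiable up to $o(n)$ clauses. For $k=2$ this weaker property really has a different threshold: when $a=1$ and $m\asymp\ln n$ it holds for all $c<2$, while the threshold of \cite{CDER} can be close to $1$.

Our main step, Theorem \ref{thm:gap}, shows that for $k\ge3$ the two thresholds coincide for every $m$. Without universal variables this coincidence was conjectured in \cite{CGHS} and proved in \cite{OA2,Pa}, building on \cite{Ca}. Those proofs remove a variable and use the fact that its clauses are independent of the rest of the formula. This independence is lost here, because the universal player selects a subformula after seeing all the clauses.

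We rely instead on \emph{contraction}, which replaces a clause $\ell_1\vee\dots\vee\ell_k$ by the constraint $\ell_1\ne\ell_2$. Contraction preserves falsity and erases the literal $\ell_3$. Suppose that a subformula is unsatisfiable, but remains nearly satisfiable after a few random contractions and the addition of a few random clauses. We show that linearly many of its literals can then be predicted from the others. This compresses the formula too much for it to be random. The proof borrows the closure operation on expanding formulas from proof complexity \cite{CS,AR}, and the resampling and encoding viewpoint from \cite{MT}. As in \cite{Ca,OA2}, a set of assignments is measured by its ability to survive new random clauses.

The paper is organized as follows. Section \ref{sec:truth} introduces contraction and proves two deterministic repair results. Section \ref{sec:location} sets up the probabilistic model and gives first estimates of the threshold. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:prefix}. It uses one technical proposition, which is proved in Section \ref{sec:technical}.

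\section{Truth value of $(a,k)$-QCNF formulas}\label{sec:truth}

Throughout, $k\ge3$. The existential part of a clause is an ordered $k$-tuple of literals, and repeated clauses count as different clauses. Given a formula $F$ and an assignment $x$ to $X$, let $F_x$ be the $k$-CNF formula on $Y$ formed by the clauses whose outer literals are all false under $x$. Put
\[
U(F)=\max_x\min_y\#\{\text{clauses of }F_x\text{ violated by }y\}.
\]
An $(a,k)$-QCNF formula is false exactly when $U(F)\ge1$. In the general model, $U(F)=0$ implies that $F$ is true.

\subsection{Contracted subformulas}

Let $\varphi$ be a $k$-CNF formula on $Y$. We write $N(T)$ for the set of variables of a set $T$ of clauses, and $\deg v$ for the number of clauses containing $v$. Fix $\zeta=1/(40k)$.

\begin{definition}
Let $0<\gamma_0\le1\le\Delta$. The formula $\varphi$ is \emph{$(\gamma_0,\Delta)$-regular} if:
\begin{itemize}
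\item[(R1)] $|N(T)|\ge(k-1-\zeta/2)|T|$ for every $T\subseteq\varphi$ with $|T|\le\gamma_0n$;
\item[(R2)] $|\varphi|\le\Delta n$ and $\sum_v(\deg v)^2\le\Delta^2n$;
\item[(R3)] at most $\sqrt n$ clauses share two variables with another clause.
\end{itemize}
\end{definition}

Regularity is preserved when clauses are deleted. By (R2) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\text{a set of at most $wn$ variables has total degree at most }\Delta\sqrt w\,n .
\end{equation}

\begin{definition}
A \emph{mark} $(C,j)$ consists of a clause $C=\ell_1\vee\dots\vee\ell_k$ and a position $j$, taken modulo $k$. Its \emph{pair} consists of the variables of $\ell_j$ and $\ell_{j+1}$. Its \emph{link} is the constraint $\ell_j\ne\ell_{j+1}$. To \emph{contract} $C$ along this mark is to replace $C$ by the link; the other $k-2$ literals are then \emph{erased}.

A set of marks is \emph{admissible} if they lie on distinct clauses, their pairs are disjoint, and no pair is contained in a second clause of $\varphi$. It is \emph{$D$-admissible} if, in addition, every pair has total degree at most $D$.
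\end{definition}

A link implies its clause, so contraction preserves unsatisfiability.

For the rest of this section, fix a regular formula $\varphi$, a subformula $\psi\subseteq\varphi$ and an admissible set $R$ of marks. A \emph{system} is a set $S$ of clauses of $\psi$, some of which have been contracted along marks of $R$. We write $V(S)$ for the set of variables that occur in $S$, not counting erased occurrences.

A nonempty set $T\subseteq\psi\setminus S$ is \emph{deficient} for $S$ if
\[
|T|\le\gamma_0n/2\qquad\text{and}\qquad|N(T)\setminus V(S)|<(k-1-\zeta)|T| .
\]
The system $S$ is \emph{closed} if no set is deficient for it. The empty system is closed by (R1). If $S$ is closed, every clause of $\psi\setminus S$ has at most one variable in $V(S)$.

\subsection{Repair results}

\begin{proposition}\label{prop:extend}
Let $S$ be a closed system, and let $T$ be a system disjoint from $S$ with $|T|\le\gamma_0n/2$. Every assignment can be modified on $V(T)\setminus V(S)$ so as to satisfy $T$.
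\end{proposition}

\begin{proof}
We check Hall's condition $|V(T')\setminus V(S)|\ge|T'|$ for $T'\subseteq T$. Let $T'$ have $t_1$ uncontracted clauses and $t_2$ links. Each link has a variable outside $V(S)$, and the links are disjoint. We may therefore discard the links that meet no uncontracted clause of $T'$, and assume $t_2\le kt_1$. Since $S$ is closed and each contraction erases $k-2$ literals,
\[
|V(T')\setminus V(S)|\ge(k-1-\zeta)(t_1+t_2)-(k-2)t_2=|T'|+(k-2)t_1-\zeta|T'|\ge|T'| .
\]
So the members of $T$ have distinct representatives outside $V(S)$. First set the representative of each uncontracted clause so as to satisfy that clause. Then do the same for each link. The second operation spoils nothing, because the links are disjoint.
\end{proof}

The next proposition says that a near-solution of a small system is close to a solution.

\begin{proposition}\label{prop:repair}
For every $\omega>0$ there is $\kappa=\kappa(k,\Delta,\omega)>0$ with the following property. Let $S$ be a system with $|S|\le\gamma_0n$. Suppose that $y$ satisfies the links of $S$ and violates at most $\kappa n$ of its clauses. Then some assignment within Hamming distance $\omega n$ of $y$ satisfies $S$.
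\end{proposition}

\begin{proof}
Group the two variables of each link into one \emph{class}, and let every other variable be a class by itself. We only use assignments that satisfy the links, so each class has two possible values. By admissibility, each uncontracted clause of $S$ meets $k$ distinct classes. From now on, ``clause'' means such a clause.

Let $T$ be a set of clauses, and let $T_2$ be the set of links of $S$ whose pair lies in $N(T)$. Then $|T_2|\le k|T|/2$. Property (R1), applied to $T$ together with the original clauses of $T_2$, gives
\[
|N(T)|+(k-2)|T_2|\ge(k-1-\zeta)(|T|+|T_2|).
\]
Hence $T$ meets $|N(T)|-|T_2|\ge(k-1-\frac1{40})|T|$ classes. By the fractional form of Hall's theorem, there are weights $w(C,v)\ge0$, indexed by the clauses $C$ and the classes $v$ they meet, such that
\[
\sum_vw(C,v)=k-1.1,\qquad\sum_Cw(C,v)\le1-\frac1{20k}.
\]
Put $u(C,v)=1-w(C,v)$. Then $u(C,v)\ge1/(20k)$ and $\sum_vu(C,v)=1.1$.

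Start from $y$, with one \emph{token} $(C,v)$ for each violated clause $C$, where $v$ is any class of $C$. To process a token $(C,v)$, choose another class $v'$ of $C$ with probability
\[
\frac{w(C,v')}{k-2.1+u(C,v)} .
\]
Set $v'$ so as to satisfy $C$, and create a token $(C',v')$ for every other clause $C'$ that meets $v'$. Tokens are processed generation by generation. At all times, every violated clause carries an unprocessed token.

For every $C$ and $v'$ we have
\[
\sum_{v\ne v'}\frac{u(C,v)}{k-2.1+u(C,v)}\le\frac45 .
\]
Indeed, for $k=3$ the sum is at most $2\cdot0.55/1.45$ by concavity, and for $k\ge4$ it is at most $1.1/1.9$.

Suppose that, in some generation, the expected number of tokens $(C,v)$ is at most $Mu(C,v)$ for all $C$ and $v$. In the next generation, the expected number of tokens $(C',v')$ is then at most
\[
\frac45M\sum_{C\ne C'}w(C,v')\le\frac45Mu(C',v').
\]
The hypothesis holds initially with $M=20k$. Therefore the generations numbered $J$ or more contain at most $110k(4/5)^Jn$ tokens in expectation. Fix $J$ so that this is at most $\omega n/4$, and fix a realization that does not exceed this bound. It terminates with a solution of $S$, and these generations change at most $\omega n/2$ variables.

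Call two clauses of $\varphi$ adjacent if they share a variable. The earlier generations only change variables of clauses within distance $2J$ of an initially violated clause. By \eqref{eq:CS}, applied $2J$ times, there are at most $\omega n/2$ such variables when $\kappa$ is small enough.
\end{proof}

\section{Location of the transition for $(a,k)$-QSAT}\label{sec:location}

It is convenient to work in the general model with a Poisson number of clauses. Let $F_c$ be the formula in which the possible clauses have independent and identically distributed Poisson multiplicities, with total mean $cn$. For each fixed $x$, the formula $(F_c)_x$ is a random $k$-CNF formula of density $2^{-a}c$.

Apart from an event of exponentially small probability, the formula with $\lfloor cn\rfloor$ clauses can be placed between $F_{c-\eps}$ and $F_{c+\eps}$. It is therefore enough to prove our theorems for $F_c$. We define $c_n^*$ by
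\[
\PP(F_{c_n^*}\text{ is false})=1/2 .
\]

We use the following known result, in the form given in \cite[Theorem 1.1]{Pa}. That model allows repeated variables in a clause, which affects only $O(1)$ clauses in expectation.

\begin{theorem}[\cite{Ca,OA1,OA2,Pa}]\label{thm:sat}
For $k\ge3$ there is $r_k\in(0,\infty)$ with the following properties. If $c<r_k$, a random $k$-CNF formula of density $c$ is satisfiable with high probability. If $c>r_k$, there is $\delta>0$ such that, with high probability, every assignment violates at least $\delta n$ of its clauses.
\end{theorem}

Adding or replacing a clause changes $U$ by at most $1$. By the bounded differences inequality and Poisson tail bounds, for all $\bar c,\delta>0$ there is $\delta'>0$ such that
\begin{equation}\label{eq:conc}
\PP\bigl(|U(F_c)-\EE U(F_c)|\ge\delta n\bigr)\le e^{-\delta'n}
\end{equation}
for $c\le\bar c$ and large $n$, whatever the value of $m$. This includes $a=0$, where $U$ is the least number of violated clauses of a $k$-CNF formula.

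\begin{proposition}\label{prop:regular}
For every $\bar c$ there are $\gamma_0$ and $\Delta$ such that the existential part of $F_c$ is $(\gamma_0,\Delta)$-regular with probability $1-o(1)$, uniformly for $c\le\bar c$.
\end{proposition}

\begin{proof}
A set of $t$ clauses that violates (R1) lies within $v=\lfloor(k-1-\zeta/2)t\rfloor$ variables. The expected number of such sets is at most
\[
\binom nv\frac{(\bar cn(v/n)^k)^t}{t!}\le\bigl(K(t/n)^{\zeta/2}\bigr)^t,
\]
where $K=K(k,\bar c)$. The sum over $1\le t\le\gamma_0n$ is $o(1)$ if $\gamma_0$ is small. The two quantities in (R2) have mean and variance $O(n)$. The quantity in (R3) has mean $O(1)$.
\end{proof}

\begin{proposition}\label{prop:first}
The following statements hold with high probability.
\begin{enumerate}
\item If $c<r_k$, then $F_c$ is true.
\item If $c>2^ar_k$ and all outer variables are universal, then $F_c$ is false.
\item If $c>2^ar_k$ and $m=o(n)$, then $F_c$ is false in the general model.
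\item In the $(a,k)$-QCNF model with $m\ge\rho n$, the formula $F_c$ is false if
\begin{equation}\label{eq:upper}
c\bigl(2^{-a}+(1-2^{-a})e^{-a^2c/\rho}\bigr)>r_k .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the whole existential part is satisfiable. For (2) and (3), Theorem \ref{thm:sat} and \eqref{eq:conc} show that $(F_c)_x$ is satisfiable with exponentially small probability for each $x$. One $x$ is enough for (2), and a union bound gives (3).

For (4), call a clause isolated if its universal variables occur in no other clause. A given clause is isolated with probability at least $e^{-a^2c/\rho}$. Replacing one clause changes the number of isolated clauses by at most $2a+1$, so this number is concentrated. Let $x$ falsify the universal literals of the isolated clauses and be $0$ elsewhere. Each other clause belongs to $(F_c)_x$ independently with probability $2^{-a}$. Since $x$ does not depend on the existential parts, $(F_c)_x$ is a random $k$-CNF formula. By \eqref{eq:upper}, its density exceeds $r_k$ by a positive constant with high probability.
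\end{proof}

\section{Proof of the main results}\label{sec:main}

\subsection{General inequalities}

We need a standard comparison. Let a random formula have probability density $h$ with respect to the law of $F_b$, and let $\mathcal A$ be an increasing event.
\begin{itemize}
\item If $h(G+C)\le\lambda h(G)$ for all formulas $G$ and clauses $C$, then the probability of $\mathcal A$ is at most $\PP(F_{\lambda b}\in\mathcal A)$.
\item If $h(G+C)\ge\lambda h(G)$ for all $G$ and $C$, then it is at least $\PP(F_{\lambda b}\in\mathcal A)$.
\end{itemize}
Indeed, the density with respect to $F_{\lambda b}$ is proportional to $\lambda^{-|G|}h(G)$. This function is monotone, so Harris's inequality applies.

\medskip\noindent\emph{Marked formulas.}
Fix $b,z>0$ and an integer $D$. Take a copy $G$ of $F_b$. Independently, take a copy $R$ of $F_{kzb}$ and put a mark at a uniform position of each of its clauses. Now condition $(G,R)$ on the event that these marks are $D$-admissible in the existential part $\varphi$ of
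\[
F^+=G\cup R .
\]
We call the result the \emph{marked model}, and we also write $R$ for its set of marks. We regard $F^+$ as a list of clauses in random order, with the marks hidden.

The conditioning event is decreasing in $(G,R)$. Given $F^+$, the set $R$ is a $D$-admissible set of marks chosen with probability proportional to $z^{|R|}$.

\medskip\noindent\emph{Capacity.}
Fix $s>0$, and let $E$ be a Poisson $k$-CNF formula on $Y$ of density $s$. For a set $A$ of assignments to $Y$, put
\[
\capa(A)=\PP(A\text{ contains a solution of }E).
\]
This set function is monotone and subadditive.

Let $W\subseteq Y$. No clause of $E$ meets $W$ with probability at least $e^{-sk|W|}$, independently of the clauses that avoid $W$. Hence
\begin{equation}\label{eq:avoid}
\PP(A\text{ contains a solution of the clauses of $E$ that avoid }W)\le e^{sk|W|}\capa(A).
\end{equation}
In particular, if every element of $A$ agrees outside $W$ with some element of $A'$, then
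\begin{equation}\label{eq:flip}
\capa(A')\ge e^{-sk|W|}\capa(A).
\end{equation}

For $\psi\subseteq\varphi$, let $A_\kappa(\psi,R)$ be the set of assignments that satisfy all the links of $R$ and violate at most $\kappa n$ clauses of $\psi$. The following is the central result of the paper.

\begin{proposition}\label{prop:central}
For every $\bar c\ge1$ there is $D$ such that, for all $s>0$ and $0<z\le1/(k\bar c)$, there is $\kappa>0$ with the following property. In the marked model with $b\le\bar c$, let $\psi\subseteq\varphi$ be any subformula chosen as a function of $F^+$. Then
\[
\PP\bigl(\psi\text{ is unsatisfiable and }\capa(A_\kappa(\psi,R))\ge e^{-\kappa n}\bigr)=o(1).
\]
The constants depend only on $k,\bar c,s,z$. The error is uniform in $b$, in the outer variables and in the choice of $\psi$.
\end{proposition}

We postpone its proof to Section \ref{sec:technical}. It implies that a small increase in density turns falsity into falsity by a linear margin.

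\begin{theorem}\label{thm:gap}
For all $c_0,\eps>0$ there is $\kappa=\kappa(a,k,c_0,\eps)>0$ such that
\[
\PP\bigl(U(F_c)\ge1\bigr)\le\PP\bigl(U(F_{c+\eps})\ge\kappa n\bigr)+o(1),
\]
uniformly in $c\le c_0$ and in the outer variables of the general model.
\end{theorem}

\begin{proof}
We may assume $\eps\le1$. Put $b=c+\eps/3$, $\bar c=c_0+1$ and $s=2^{-a-k}\eps/3$. Take $D$ from Proposition \ref{prop:central}, and choose $z>0$ with
\[
2^{k+D}k^2z\bar c^{\,2}\le\eps/3 .
\]
Let $\kappa_0$ be the resulting constant in that proposition, and let $(G,R)$ follow the marked model.

\smallskip\noindent\emph{Step 1: $G$ dominates $F_c$.}
The density $h(G)$ of $G$ with respect to $F_b$ is proportional to the probability that an unconditioned $R$ is $D$-admissible together with $G$. Adding a clause $C$ to $G$ preserves this event if $C$ meets no pair.

Given $G$, the process $R$ is a Poisson process conditioned on a decreasing event. So a given variable lies in a pair with conditional probability at most $2kzb$. Hence $h(G+C)\ge(1-2k^2zb)h(G)$. Since $b(1-2k^2zb)\ge c$, the comparison gives
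\begin{equation}\label{eq:lowerdom}
\PP(U(F_c)\ge1)\le\PP(U(G)\ge1)\le\PP(U(F^+)\ge1).
\end{equation}

\smallskip\noindent\emph{Step 2: eliminating the links.}
Write the pair of a mark as $(u,v)$, in the order of its two positions. The link expresses $v$ as $u$ or as $\overline u$. Make all these substitutions in $G$, and call the result $G'$. No clause of $G$ contains a pair, so every clause of $G'$ still has distinct variables.

Given $R$, a clause has no preimage under the substitution if it contains one of the variables $v$. Otherwise it has $2^i$ preimages, where $i$ is the number of variables $u$ that it contains. The density $h'$ of $G'$ with respect to $F_b$ is therefore proportional to $\EE_R\,g(G',R)$. Here $\EE_R$ refers to the unconditioned process, and
\[
g(G',R)=\mathbf 1\{R\text{ is admissible in itself}\}\prod_{(u,v)}2^{\deg_{G'}u}\,
\mathbf 1\{\deg_{G'}v=0,\ \deg_{G'}u+\deg_Ru+\deg_Rv\le D\}.
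\]

Adding a marked clause to $R$ multiplies $g$ by at most $2^D$. By the Mecke formula, under the law of $R$ weighted by $g(G',R)$, the expected number of marks with a prescribed first variable $u$ is thus at most $2^Dkzb$.

Adding a clause $C$ to $G'$ multiplies $g$ by at most $2^k$, and does not increase $g$ unless $C$ contains some $u$. It follows that
\[
h'(G'+C)\le(1+2^{k+D}k^2zb)\,h'(G').
\]
So $G'$ is dominated by $F_{b+\eps/3}$.

Let $\widetilde E$ be an independent copy of $F_{2^as}$. Discard its clauses that contain a pair; their expected number is $O(1)$. Make the same substitutions in the others. Given $(G,R)$, the result is a Poisson process in which every clause has at most $2^k$ times its original intensity. It can therefore be completed to a copy $E'$ of $F_{\eps/3}$ that is independent of $(G,R)$. Consequently
\begin{equation}\label{eq:upperdom}
G'\cup E'\text{ is dominated by }F_{c+\eps}.
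\end{equation}

\smallskip\noindent\emph{Step 3: the margin.}
On the event $U(F^+)\ge1$, let $x$ be the first assignment for which $\psi=F^+_x$ is unsatisfiable. Write $A=A_{\kappa_0}(\psi,R)$. By Proposition \ref{prop:central}, we have $\capa(A)<e^{-\kappa_0n}$ outside an event of probability $o(1)$.

Given $(F^+,R)$, the formula $\widetilde E_x$ has density $s$. An assignment that violates at most $\kappa_1n$ of its clauses satisfies all those that avoid some set $W$ of at most $\kappa_1n$ variables. By \eqref{eq:avoid}, the conditional probability that $A$ contains such an assignment is at most
\[
\sum_{i\le\kappa_1n}\binom ni\,e^{sk\kappa_1n}e^{-\kappa_0n}.
\]
This is $o(1)$ for a small enough constant $\kappa_1\in(0,\kappa_0)$.

An assignment that satisfies the links also satisfies the marked clauses. So, outside an event of probability $o(1)$, every assignment that satisfies the links violates more than $\kappa_1n$ clauses of $G_x\cup\widetilde E_x$. After the substitution this gives $U(G'\cup E')\ge\kappa_1n/2$. The theorem follows from \eqref{eq:lowerdom} and \eqref{eq:upperdom}.
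\end{proof}

\subsection{The threshold is sharp}

Consider $(a,k)$-QCNF formulas. Parts (1) and (2) of Proposition \ref{prop:first} give
\[
r_k-o(1)\le c_n^*\le2^ar_k+o(1).
\]
Take $\kappa$ from Theorem \ref{thm:gap}, with $c_0=2^ar_k+1$.

Suppose that $F_c$ is false with probability bounded away from $0$, for some $c=c(n)\le c_0$. Then $\PP(U(F_{c+\eps})\ge\kappa n)$ is bounded away from $0$ as well. By \eqref{eq:conc}, we get $\EE U(F_{c+\eps})\ge3\kappa n/4$ for large $n$, and then
\[
\PP\bigl(U(F_{c+\eps})<\kappa n/2\bigr)\le e^{-\delta'n}.
\]
Taking $c=c_n^*$ proves the second item of Theorem \ref{thm:main}. If the first item failed along a subsequence, we could take $c=c_n^*-\eps$. Then $F_{c_n^*}$ would be false with probability tending to $1$, which contradicts the definition of $c_n^*$.

\subsection{The critical ratio as a function of $m/n$}

Let $m=o(n)$, in the general model, and fix $c<c+\eps<2^ar_k$. Take $\kappa$ from Theorem \ref{thm:gap}; it does not depend on $m$.

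For each $x$, the formula $(F_{c+\eps})_x$ has density below $r_k$. By Theorem \ref{thm:sat} and \eqref{eq:conc}, the probability that every assignment violates at least $\kappa n$ of its clauses is at most $e^{-\delta'n}$. Hence
\[
\PP(U(F_c)\ge1)\le\PP(U(F_{c+\eps})\ge\kappa n)+o(1)\le2^me^{-\delta'n}+o(1)=o(1).
\]
Together with Proposition \ref{prop:first}(3), this proves that $c_n^*\to2^ar_k$, for every quantifier prefix.

Now consider $(a,k)$-QCNF formulas along a subsequence on which $m\ge\rho n$. Proposition \ref{prop:first}(4) gives
\[
\limsup c_n^*\le\frac{r_k}{2^{-a}+(1-2^{-a})\exp(-2^aa^2r_k/\rho)} .
\]
The right-hand side is smaller than $2^ar_k$, and it tends to $r_k$ as $\rho\to\infty$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Arbitrary quantifier prefixes}

It remains to prove sharpness in Theorem \ref{thm:prefix}. We use Bourgain's theorem \cite[Appendix]{Fr} in the following form; see also \cite{FHPS} and \cite[Section 10.5]{OD}.

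\begin{quote}
Let $\mathcal A$ be an increasing property of a binomial random subset of a finite set, with parameter $p=o(1)$ and law $\mu_p$. Suppose that $\tau\le\mu_p(\mathcal A)\le1-\tau$ and $p\,\frac{d}{dp}\mu_p(\mathcal A)\le K_0$. There are $K,\delta>0$, depending only on $\tau$ and $K_0$, such that with probability at least $\delta$ the random set contains a set $B$ with $|B|\le K$ and
$\mu_p(\mathcal A\mid B\text{ is present})\ge\mu_p(\mathcal A)+\delta$.
\end{quote}

The expected number of pairs $(x,y)$ that satisfy $F_c$ is $2^{m+n}\exp(-2^{-a-k}cn)$. Since $m=O(n)$, the sequence $c_n^*$ is bounded. It is at least $r_k-o(1)$ by Proposition \ref{prop:first}(1).

Suppose the threshold is not sharp. By the mean value theorem, Bourgain's theorem applies to falsity along a subsequence, at densities $c=c(n)$ that we may assume convergent. By Proposition \ref{prop:regular}, we can then choose a set $B$ of at most $K$ clauses whose existential part satisfies (R1), and for which
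\begin{equation}\label{eq:boost}
\PP(F_c\cup B\text{ is false})\ge\PP(F_c\text{ is false})+\delta .
\end{equation}

Since $k-1-\zeta/2>k/2$, every nonempty subset of $B$ has an existential variable that occurs in only one of its clauses. By induction, some assignment $\sigma$ gives every clause of $B$ both a true and a false existential literal.

Let $v_1,\dots,v_q$ be the existential variables of $B$, so that $q\le kK$. Restrict them to be equal either to $\sigma$ or to its complement. This restriction satisfies $B$, and it amounts to replacing each of $v_2,\dots,v_q$ by $v_1$ or $\overline{v_1}$. Let $F'$ be the result of this substitution in $F_c$. If $F'$ is true, then so is $F_c\cup B$.

By symmetry in $Y$, the probability that $F'$ is false is unchanged if $(v_1,\dots,v_q)$ is a uniform tuple of distinct variables. With probability $1-O(1/n)$, no clause contains two of them. On that event, counting preimages as before, $F'$ has density
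\[
\frac1{n(n-1)\cdots(n-q+1)}\sum_{v_1,\dots,v_q}q^{\deg v_1}\prod_{i=2}^q\mathbf 1\{\deg v_i=0\}
\]
with respect to the law of $F_c$. The empirical degree distribution of $F_c$ is asymptotically Poisson with mean $kc$. So this density is at least
\[
e^{kc(q-1)}e^{-kc(q-1)}-o(1)=1-o(1)
\]
in probability. Hence the total variation distance between $F'$ and $F_c$ tends to $0$. This contradicts \eqref{eq:boost} and proves Theorem \ref{thm:prefix}.

\section{Proof of Proposition \ref{prop:central}}\label{sec:technical}

We run an exploration that tries to turn the near-solutions of $\psi$ into solutions. It cannot succeed, so it keeps meeting clauses whose literals are very costly to satisfy. We contract some of these clauses, and then show that their erased literals can be predicted.

\subsection{Preliminary estimates}

Call a literal $\ell$ \emph{$\theta$-hard} for a set $A$ of assignments if
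\[
\capa(\{y\in A:y\text{ satisfies }\ell\})<\theta\capa(A).
\]

\begin{claim}\label{cl:hard}
For every $\eta\in(0,1)$ there are $\theta\in(0,1/4)$ and $\lambda>0$ such that, for large $n$, every set $A$ with $\capa(A)\ge e^{-\lambda n}$ has at most $\eta n$ literals that are $\theta$-hard.
\end{claim}

\begin{proof}
Suppose that $H$ is a set of $h=\lceil\eta n\rceil$ hard literals. Condition on $A$ containing a solution of $E$, and select one such solution $y$. Each literal of $H$ is true under $y$ with conditional probability less than $\theta$. So, with conditional probability at least $1/2$, at most $2\theta h$ of them are true.

In that case, the remaining literals form a set $H'$ of at least $h/2$ literals on distinct variables, and no clause of $E$ is made of literals of $H'$. For a fixed $H'$ this has probability at most $\exp(-s(\eta/5)^kn)$. Hence
\[
\tfrac12\capa(A)\le\sum_{i\le2\theta h}\binom hi\exp\bigl(-s(\eta/5)^kn\bigr).
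\]
For small $\theta$, this contradicts $\capa(A)\ge e^{-\lambda n}$ with $\lambda=s(\eta/5)^k/3$.
\end{proof}

Let $\gamma_0$ and $\Delta$ be given by Proposition \ref{prop:regular} for density $\bar c+1$. Before conditioning, $F^+$ is a Poisson formula of density $b(1+kz)\le\bar c+1$. Regularity and the conditioning event are both decreasing. By Harris's inequality, $\varphi$ is therefore regular with probability $1-o(1)$.

For a system $S$ and a set $B\subseteq\psi\setminus S$, let $\Sol(S,B)$ be the set of assignments that satisfy $S$ and all the clauses of $\psi\setminus(S\cup B)$. If $\psi$ is unsatisfiable, then $\Sol(S,\emptyset)$ is empty.

\begin{claim}\label{cl:restart}
For every $\tau>0$ there is $\kappa>0$ with the following property. Suppose that $\varphi$ is regular and that $\capa(A_\kappa(\psi,R))\ge e^{-\kappa n}$. For every system $S$ with $|S|\le\gamma_0n$, there is $B\subseteq\psi\setminus S$ such that
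\begin{equation}\label{eq:restart}
|B|\le\tau n\qquad\text{and}\qquad\capa(\Sol(S,B))\ge e^{-\tau n}.
\end{equation}
\end{claim}

\begin{proof}
Let $\omega$ be small, and take $\kappa\le\omega$ as in Proposition \ref{prop:repair}. Each $y\in A_\kappa(\psi,R)$ can be modified on a set $W_y$ of at most $\omega n$ variables so as to satisfy $S$. By \eqref{eq:CS}, the new assignment violates a set $B_y\subseteq\psi\setminus S$ of at most $(\omega+\Delta\sqrt\omega)n$ clauses.

The number of possible pairs $(W_y,B_y)$ is at most $e^{\omega'n}$, where $\omega'\to0$ as $\omega\to0$. By subadditivity, some pair $(W,B)$ is shared by a set of assignments of capacity at least $e^{-(\kappa+\omega')n}$. Now apply \eqref{eq:flip}, and take $\omega$ small enough.
\end{proof}

We choose the constants in the following order. First put
\[
\gamma=\frac{\zeta\gamma_0}{8k},\qquad D=\Bigl\lceil\frac{16\Delta^2}{\gamma}\Bigr\rceil .
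\]
These depend only on $k$ and $\bar c$. Given $z$ and $s$, put
\[
p_0=z(1+z)^{-k-2D},\qquad\gamma_1=\frac{\gamma p_0}{4D},\qquad
K_1=\Delta\ln\bigl((k+4)3^k\bigr)+2,\qquad\eta=e^{-(K_1+2)/\gamma_1}.
\]
Take $\theta$ and $\lambda$ from Claim \ref{cl:hard}. Choose $\beta>0$ with
\begin{equation}\label{eq:beta}
(1+sk)\beta+(\beta+\Delta\sqrt\beta)\ln(1/\theta)\le\lambda,
\end{equation}
and put $J=\lceil1+1/\beta\rceil$. Choose $\tau\in(0,\beta]$ such that, for large $n$,
\begin{equation}\label{eq:tau}
\Bigl(\sum_{i\le\tau n}\binom{\lfloor\Delta n\rfloor}{i}\Bigr)^J\le e^n .
\end{equation}
Finally, take $\kappa$ from Claim \ref{cl:restart}.

\subsection{The exploration}

Assume that $\varphi$ is regular and that $\psi$ is unsatisfiable. The exploration knows $\varphi$ and $\psi$. It learns about $R$ only by asking whether particular marks belong to it.

It maintains a system $S$, which is initially $S_0=\emptyset$, and a set $B\subseteq\psi\setminus S$ of \emph{pending} clauses. All its choices are made according to a fixed order. Round $t=1,2,\dots$ consists of five operations.

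\begin{enumerate}
\item \emph{Restart.} If $t=1$, or if the previous round requested a restart, let $B$ be the first set that satisfies \eqref{eq:restart} for $S_{t-1}$. If there is none, abort. Each pending clause is given the \emph{entry position} $1$.

\item \emph{Pruning.} While some $C\in B$ satisfies
\[
\capa(\Sol(S_{t-1},B\setminus\{C\}))\ge\theta\capa(\Sol(S_{t-1},B)),
\]
remove it from $B$. Call the remaining set $B_t$, and put $A_t=\Sol(S_{t-1},B_t)$.

\item \emph{Queries.} For each $C\in B_t$, with entry position $j$, ask whether $(C,j)\in R$. If so, contract $C$ along this mark. In either case, add $C$ to $S$. If more than $\gamma n$ clauses have now been queried in total, stop: the exploration is \emph{complete}.

\item \emph{Closure.} While $S$ is not closed, add to it an inclusion-minimal deficient set, without contracting. Call the result $S_t$, and put $W_t=V(S_t)\setminus V(S_{t-1})$.

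\item \emph{Propagation.} If the sets $W_{t'}$ produced since the last restart, including $W_t$, have total size greater than $\beta n$, request a restart. Otherwise, let $B$ be the set of clauses of $\psi\setminus S_t$ that meet $W_t$. Since $S_t$ is closed, each of them has exactly one variable in $V(S_t)$. The position of that variable is its entry position.
\end{enumerate}

\begin{claim}\label{cl:run}
The exploration has at most $J$ restarts, and $|S_t|\le\gamma_0n/2$ for every $t$. In every round that does not abort, $\capa(A_t)\ge e^{-\lambda n}$, the set $B_t$ is nonempty, and all the literals of its clauses are $\theta$-hard for $A_t$. If $\capa(A_\kappa(\psi,R))\ge e^{-\kappa n}$, the exploration is complete.
\end{claim}

\begin{proof}
The sets $W_t$ are disjoint. This gives the bound on the number of restarts.

During a closure operation, let $P$ be the set of clauses queried so far, and let $Q$ be the set of clauses added by closure so far. Then $|P|\le\gamma n$, and the definition of a deficient set gives
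\[
|N(Q)|\le k|P|+(k-1-\zeta)|Q| .
\]
Suppose that $|Q|\le\gamma_0n/4$ before a deficient set is added. Then $|Q|\le\gamma_0n$ afterwards, so (R1) applies and gives $|Q|\le2k|P|/\zeta\le\gamma_0n/4$. By induction, $|S_t|\le\gamma n+\gamma_0n/4\le\gamma_0n/2$.

Next we follow the capacity of $\Sol(S,B)$ from one restart to the next. It starts at $e^{-\tau n}$ or more.

Consider a propagation in round $t$. Apply Proposition \ref{prop:extend} to $S_{t-1}$ and $S_t\setminus S_{t-1}$. Each element of $A_t$ can be modified on $W_t$ so as to satisfy $S_t$. It then still satisfies all the clauses outside $S_t$ that avoid $W_t$. By \eqref{eq:flip}, propagations cost a total factor of at most $e^{sk\beta n}$.

By \eqref{eq:CS}, at most $(\tau+\Delta\sqrt\beta)n$ pending clauses are created in this period. Each pruning costs a factor of at most $1/\theta$. Thus \eqref{eq:beta} gives $\capa(A_t)\ge e^{-\lambda n}$.

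In particular $A_t$ is nonempty. Since $\psi$ is unsatisfiable, $B_t$ is nonempty too. No clause of $B_t$ can be pruned, and each of its literals implies it, so these literals are $\theta$-hard for $A_t$.

Every round therefore queries a new clause, and the exploration terminates. Under the last hypothesis it cannot abort, by Claim \ref{cl:restart}.
\end{proof}

It remains to show that the exploration is complete with probability $o(1)$. The next two claims do this.

\subsection{A complete exploration contracts many clauses}

\begin{claim}\label{cl:many}
Given $F^+$, with $\varphi$ regular and $\psi$ unsatisfiable, the probability that the exploration is complete with fewer than $\gamma_1n$ contractions is $o(1)$.
\end{claim}

\begin{proof}
Call a mark \emph{eligible} if its pair has total degree at most $D$ and lies in no second clause. Two marks \emph{conflict} if they lie on the same clause or if their pairs intersect. Given $F^+$, the set $R$ follows the hard-core model with fugacity $z$ on the conflict graph of the eligible marks. Closed neighbourhoods in this graph have at most $k+2D$ elements.

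Call a query \emph{free} if its mark is eligible and conflicts with no mark already found in $R$. Conditioning on the previous answers leaves a hard-core model on a subgraph. So a free query receives a positive answer with conditional probability at least $z(1+z)^{-k-2D}=p_0$.

By (R2), at most $2\Delta^2n/D\le\gamma n/8$ clauses contain a variable of degree greater than $D/2$. Together with (R3), this shows that at most $\gamma n/4$ queries are ineligible. Each positive answer prevents at most $D$ later queries from being free.

A complete exploration with fewer than $\gamma_1n$ contractions therefore makes at least
\[
\gamma n-\gamma n/4-D\gamma_1n\ge\gamma n/2
\]
free queries. Since $\gamma_1\le p_0\gamma/4$, a binomial tail bound finishes the proof.
\end{proof}

\subsection{A random formula allows few contractions}

\begin{claim}\label{cl:few}
For large $n$, the following event has probability at most $e^{-n}$: the formula $\varphi$ is regular and, for some unsatisfiable $\psi\subseteq\varphi$ and some admissible $R$, the exploration is complete with at least $\gamma_1n$ contractions.
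\end{claim}

\begin{proof}
The conditioning event in the marked model has probability at least $e^{-kzbn}\ge e^{-n}$, since it holds when $R$ is empty. It is therefore enough to prove the bound $e^{-2n}$ when $\varphi$ is a list of $L\le\Delta n$ independent uniform clauses.

\smallskip\noindent\emph{Encoding a run.}
Fix a complete run. The \emph{time} of a clause is the round in which it joins $S$. The \emph{time} of a variable is the round in which it joins $V(S)$. We describe the run by a \emph{code} with three parts.

The first part gives each of the $L$ clauses one of $k+4$ statuses:
\begin{itemize}
\item outside $\psi$;
\item in $\psi$, but never added to $S$;
\item added by closure;
\item queried and not contracted;
\item contracted at position $j$, for some $1\le j\le k$.
\end{itemize}

The second part lists the rounds $t$ that begin with a restart, together with their sets $B_t$.

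The third part labels some of the $kL$ literal occurrences, using two labels.
\begin{itemize}
\item For each variable of $V(S)$, the occurrence through which it first joined $V(S)$ is labelled \emph{down}. The variable has the same time as that clause.
\item For each clause queried in a round without a restart, the occurrence at its entry position is labelled \emph{up}. The time of the clause is one more than the time of that variable.
\item For each clause added by closure, we label \emph{up} an occurrence of a variable that has the same time and joined $V(S)$ before the clause was added.
\end{itemize}

Let us check that the last choice is possible. A minimal deficient set $T$ is connected through variables outside the current set $V(S)$; otherwise one of its components would be deficient. Also, $T$ is not deficient for the closed system $S_{t-1}$, so it contains a variable of $V(S)\setminus V(S_{t-1})$. We may therefore add the clauses of $T$ one at a time, in such a way that each contains a variable that has already joined in round $t$.

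No labelled occurrence is erased, because a contraction keeps the entry position. Following the labels always leads to objects that joined earlier, and it ends at a clause listed in the second part. Consequently, \emph{the code and the unerased literals determine the times of all the clauses}.

There are at most $L$ rounds. By \eqref{eq:tau}, for large $n$ the number of codes is at most
\[
(k+4)^L\,3^{kL}\,(L+1)^J\,e^n\le e^{K_1n}.
\]

\smallskip\noindent\emph{The probability of a code.}
Fix a code with at least $\gamma_1n$ contracted clauses. It specifies which positions are erased. Reveal the literals at all the other positions. If the labels now fail to determine the times, the code describes no run. Otherwise we know $\psi$, the sets $B_t$, and the time of every contraction.

The set $A_t$ is defined by the links of the clauses contracted before round $t$, and by the other clauses of $\psi\setminus B_t$. Hence it depends only on the revealed literals and on the erased literals of clauses whose time is \emph{greater} than $t$.

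Reveal the erased literals in decreasing order of time. When we reach time $t$, the set $A_t$ is known. If the code describes a run, then by Claims \ref{cl:hard} and \ref{cl:run} this set has at most $\eta n$ hard literals. Moreover, the first erased literal of each clause contracted at time $t$ must be one of them.

Given everything revealed so far, these first erased literals are independent, and each is uniform on $2(n-2)$ values. Each is hard with probability at most $\eta$. So the code describes a run with probability at most $\eta^{\gamma_1n}$. A union bound over the codes gives
\[
e^{K_1n}\eta^{\gamma_1n}=e^{-2n}. \qedhere
\]
\end{proof}

The formula $\varphi$ is regular with probability $1-o(1)$. If it is regular, $\psi$ is unsatisfiable and $\capa(A_\kappa(\psi,R))\ge e^{-\kappa n}$, then the exploration is complete by Claim \ref{cl:run}. By Claims \ref{cl:many} and \ref{cl:few}, this has probability $o(1)$. Proposition \ref{prop:central} is proved. \qed

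\section{Conclusion}

Random $(a,k)$-QSAT has a sharp threshold for every $k\ge3$ and every number of universal variables. Unlike the case $k=2$, falsity and falsity by a linear margin appear at the same density. As a result, $o(n)$ quantified variables do not move the threshold away from $2^ar_k$, however they alternate. A linear number of universal variables does move it.

The main question left open is whether $c_n^*$ converges when $m=\lfloor\rho n\rfloor$. Theorem \ref{thm:main} reduces it to a question about a Lipschitz function of the formula: if $\EE U(F_c)/n$ has a limit $u(c)$ for every $c$, then $c_n^*$ converges to $\inf\{c:u(c)>0\}$. It would also be interesting to determine the width of the transition, and to know whether the linear margin persists with more alternations when $m$ is of order $n$.

\end{document}
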